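# Asymptotically exact stochastic description of a colliding Bose gas at fixed atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, for large length $L$, the many-body master equation of a one-dimensional Bose gas with three-body collisions. Navez and Lazarides described this gas by independent Langevin equations for the modes, projected onto a fixed atom number. We show that this misses correlations as large as those it retains, and we construct a weight that restores them. The same trajectories then reproduce the whole density matrix with a trace-norm error $L^{-1/2}$, up to logarithms. The bound is proved uniformly for all times and arbitrarily far from equilibrium, in the grand canonical, canonical and microcanonical ensembles. For evaporative cooling we obtain the final correlations in closed form and find that projection alone can give the wrong sign.

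---

Stochastic fields can describe a Bose gas at fixed atom number, both in equilibrium [1] and in contact with a thermal cloud [2]. For an isolated gas, Navez and Lazarides [3] treated each momentum mode as coupled to a bath formed by the others. They passed from the grand canonical (GC) to the canonical (CN) ensemble by reweighting the resulting Langevin trajectories. Without their factorization over modes, the same approximations give the quantum Boltzmann master equation [4], whose state space grows exponentially with the size of the gas. Collisions are known to create correlations of order $1/L$, which Boltzmann–Langevin theory describes at the level of second moments [5]. Rigorous results include the kinetic limit of a fermionic Kac model [6] and Gaussian fluctuations for classical hard spheres [7]. Less is known about the full state. Bodineau and Dagallier used product measures with a Gaussian pair correction for the exclusion process [8]. Duerinckx and Jabin recently identified the limiting many-particle law of classical mean-field systems over short times [9].

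This Letter determines the full state of the colliding Bose gas, with an explicit error that is uniform in time. To our knowledge, no such result was available for a quantum Boltzmann master equation. We use an ansatz of the kind found in [8] and, as in [9], compare it directly with the exact evolution. The additional difficulties are unbounded Bose factors, conditioning on conserved quantities, and infinite times.

Set $\hbar=k_B=1$ and $\omega_k=k^2/2m$, with $k\in2\pi\mathbb Z/L$. On a discrete spectrum the energy delta function needs a definition. We fix an arbitrarily small resolution $\Delta$ and put $\varepsilon_k=\lfloor\omega_k/\Delta\rfloor$. We keep the $M\propto L$ modes with $\varepsilon_k\le\varepsilon_{\max}$, for any fixed integer $\varepsilon_{\max}\ge1$. Exact conservation of $\omega$ is treated at the end of the derivation.

A channel $s$ moves three atoms from $\{p_1,p_2,p_3\}$ to $\{q_1,q_2,q_3\}$ and conserves the sums of $k$ and $\varepsilon_k$. The six modes are taken distinct, which omits a fraction $O(1/L)$ of the channels. The channel changes the occupation vector $n$ by $d_s$, at the golden-rule rate

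$$r_s(n)=w\prod_{i=1}^3n_{p_i}(1+n_{q_i}),\qquad w=\frac{2\pi(36g_3)^2}{L^4\Delta},\tag{1}$$

where $g_3$ is the three-body coupling of [3]. The reverse channel $\bar s$ obeys $r_{\bar s}(n+d_s)=r_s(n)$. The density matrix $\rho_t=\sum_nP_t(n)|n\rangle\langle n|$ therefore evolves by

$$\partial_tP(n)=\mathcal LP(n)=\sum_sr_s(n)\,[P(n+d_s)-P(n)].\tag{2}$$

This equation is our starting point. The associated Boltzmann equation is

$$\dot f=Q(f)=\sum_sr_s(f)\,d_s,\qquad Q_k=2\Gamma_k^{in}(1+f_k)-2\Gamma^{out}_kf_k,\tag{3}$$

where the two terms collect the channels that fill and empty the mode $k$. The Langevin equation of [3] reads

$$d\alpha_k=(\Gamma_k^{in}-\Gamma_k^{out}+i\omega_k')\,\alpha_k\,dt+\sqrt{2\Gamma_k^{in}}\,d\eta_k,\tag{4}$$

with a real frequency $\omega'_k$ and independent complex white noises. It keeps the $\alpha_k$ independent and Gaussian, with $\langle|\alpha_k|^2\rangle=f_k$. Drawing $n_k$ from a Poisson law of mean $|\alpha_k|^2$ gives

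$$\nu_t(n)=\prod_k\frac{e^{\lambda_kn_k}}{1+f_k},\qquad\lambda_k=\ln\frac{f_k}{1+f_k}.\tag{5}$$

The CN prescription of [3] is $\nu_t$ conditioned on $\sum_kn_k=N$.

To correct it, let $\Sigma$ be the diagonal matrix with entries $\sigma_k=f_k(1+f_k)$, and solve the Boltzmann–Langevin covariance equation [5]

$$\dot C=AC+CA^T+D,\quad C_0=\Sigma_0,\qquad A=\frac{\partial Q}{\partial f},\quad D=\sum_sr_s(f)\,d_sd_s^T.\tag{6}$$

With $x=n-f$, $\ell=\ln M$ and $R=\ell^5$, define the normalized law

$$\tilde P_t(n)=Z_t^{-1}\nu_t(n)\,e^{\min(J,R)},\qquad J=\tfrac12\,x\cdot Kx,\qquad K=\Sigma^{-1}-C^{-1}.\tag{7}$$

It is sampled by giving each outcome of Eq. (4) the weight $e^{\min(J,R)}$. The exponent $J$ is typically of order one, so the cap $R$ acts only on rare events.

Our main result is the following. *Let $P_0=\nu_0$, where the $f_k(0)$ lie between two arbitrary positive constants. There is a constant $b$ such that, for every $a>0$ and all sufficiently large $L$,*

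$$|P_t(\Omega)-\tilde P_t(\Omega)|\le\frac{\ell^b}{\sqrt M}\,\tilde P_t(\Omega)+M^{-a}\tag{8}$$

*for all $t\ge0$ and all sets $\Omega$ of Fock states.*

Conditioning on conserved quantities commutes with Eq. (2). Because the main error in Eq. (8) is relative, the bound persists, with $b$ increased by one, in any sector whose initial probability exceeds a fixed power of $1/M$. This includes typical microcanonical sectors. It also includes the CN sector, with $N$ the integer nearest to $\sum_kf_k(0)$, whose probability is of order $M^{-1/2}$. In each ensemble,

$$\sup_{t\ge0}\,{\rm Tr}\,|\rho_t-\tilde\rho_t|\le(\ln M)^{O(1)}M^{-1/2}.\tag{9}$$

We will deduce that, for bounded $\phi$ and uniformly in time, the CN variance of $\phi\cdot n$ is

$$\phi\cdot C^N\phi+o(M),\qquad C^N=C-\frac{C\mathbf 1\,(C\mathbf 1)^T}{\mathbf 1\cdot C\mathbf 1},\tag{10}$$

where $\mathbf1=(1,\dots,1)$. The prescription of [3] gives this formula with $\Sigma$ in place of $C$. The entries of $C-\Sigma$ are $O(1/M)$, the same order as the projection term.

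The derivation has four steps. We control $f$, then $K$, then the fluctuations under $\nu_t$, and finally the error made by Eq. (7) in Eq. (2). Below, $L$ is large. The constants $c>0$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $L$ and $t$. We write $|u|$ for the Euclidean norm and $\|u\|_1=M^{-1}\sum_k|u_k|$. A *cell* is a maximal interval on which $\varepsilon_k$ is constant, and $\mathcal I$ is the span of $1,k,\varepsilon_k$. Let $w(S)$ be $w$ times the number of channels containing the set of modes $S$. Counting momenta gives $w(\{k\})\asymp1$, $w(S)\lesssim M^{-1}$ for $|S|=2$, and $w(S)\lesssim M^{-2}$ for $|S|\ge3$.

The first step is to prove

$$f_k(t)\asymp1,\qquad\|f(t)-f^\infty\|_\infty\lesssim e^{-ct}.\tag{11}$$

Here $f^\infty$ maximizes the entropy $\mathcal S=\sum_k[(1+f_k)\ln(1+f_k)-f_k\ln f_k]$ subject to $f-f(0)\perp\mathcal I$. It is a Bose–Einstein distribution: $\lambda^\infty\in\mathcal I$ and $\lambda_k^\infty<0$. We have

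$$\sum_k|\lambda_k^\infty|f_k(0)=\sum_k|\lambda_k^\infty|f_k^\infty\le M.$$

Since $\lambda^\infty$ is affine on each cell, its values and its slope are bounded. Summing $f_k^\infty\gtrsim1/|\lambda_k^\infty|$ near the minimum $\delta$ of $|\lambda^\infty_k|$ gives $\|f^\infty\|_1\gtrsim\ln[c/(\delta+1/M)]$. Hence $\delta\ge c$ and $f_k^\infty\asymp1$. This is the absence of condensation in one dimension.

We need the gap inequality

$$\sum_sw\,(d_s\cdot\phi)^2\gtrsim|\phi|^2\qquad(\phi\perp\mathcal I).\tag{12}$$

Suppose it fails along a sequence $L\to\infty$ with $|\phi|^2=M$. Regard these vectors as step functions and extract a weak $L^2$ limit. The diagonal coefficients of the form, and $M$ times its off-diagonal coefficients, are bounded Riemann sums that converge almost everywhere. The off-diagonal part thus converges in norm to a compact operator, while the diagonal part is bounded below. The weak limit is therefore nonzero. By lower semicontinuity, it satisfies $\sum_i\phi(p_i)=\sum_i\phi(q_i)$ for almost every allowed collision. Small shifts $(h,h',-h-h')$ of three momenta inside their cells show that $\phi'$ is one common constant on all cells. Letting one atom cross a cell boundary outward while another crosses a boundary inward shows that all outward jumps of $\phi$ are equal. So $\phi\in\mathcal I$, which contradicts $\phi\perp\mathcal I$.

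Write $\dot f_k=2\Gamma_k^{in}-\gamma_kf_k$, with $\gamma_k=2(\Gamma_k^{out}-\Gamma_k^{in})$. Any four of the five partners of $k$ in a channel determine the fifth. Hence $w$ times the channel sum of a product of five functions is bounded by one sup norm times four norms $\|\cdot\|_1$. The quintic terms cancel in $\gamma_k$, and $\|f\|_1$ is conserved. With $g=f-f^\infty$, we obtain

$$|\gamma_k|\lesssim1,\quad|\gamma_k-\gamma_k^\infty|\lesssim\|g\|_1,\quad|\Gamma_k^{in}-\Gamma_k^{in,\infty}|\lesssim\|g\|_1(1+\|g\|_\infty).\tag{13}$$

Next we show that $f_k(t)\ge c$. Call a mode *occupied* if such a bound holds, allowing $c$ to decrease finitely many times. By Eq. (13), an occupied mode stays occupied for any bounded time, and a mode with $\Gamma_k^{in}\ge c$ during a unit time becomes occupied.

Start at any instant. The entropy increases, so $cM\le\mathcal S\le2\sum_k\sqrt{f_k}$, and Cauchy–Schwarz yields $cM$ occupied modes. Hence, for some fixed $\delta'>0$, there is a point $k_0$ at distance at least $\delta'$ from all cell boundaries with $cM$ occupied modes within $\delta'/20$ of it. Triples of these modes feed every mode of the interval $I_0=\{|k-k_0|<\delta'/4\}$ through $cM^4$ channels, so $I_0$ becomes occupied.

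Two atoms of $I_0$ can absorb a small recoil without leaving their cell. Therefore $\Gamma_k^{in}\gtrsim M^{-1}\sum_lf_l$, where the sum runs over the $l\neq k$ in the cell of $k$ with $|l-k|<\delta'/4$. Any cell holding $cM$ atoms thus becomes fully occupied in a bounded time.

The conserved sums $\sum_k\varepsilon_kf_k$ and $\sum_k(\varepsilon_{\max}-\varepsilon_k)f_k$ both exceed $cM$. So some cell with $\varepsilon>0$ and some cell with $\varepsilon<\varepsilon_{\max}$ become fully occupied. An atom of the first can step inward across a boundary while an atom of the second steps outward, with $I_0$ taking the recoil. This occupies the corresponding neighboring cells. Repeating the move reaches the central cell and then all cells. The total time is bounded, and the initial stretch of time is covered by $f_k(0)\ge c$. The lower bound follows.

Now $\lambda$ is bounded and $r_s(f)\gtrsim w\sum_{k\in s}(1+f_k)$. Let $\psi$ be the component of $\lambda$ orthogonal to $\mathcal I$. Since $r_{\bar s}(f)=r_s(f)e^{\lambda\cdot d_s}$,

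$$\dot{\mathcal S}=\frac12\sum_sr_s(f)(e^{\lambda\cdot d_s}-1)\,\lambda\cdot d_s\gtrsim\sum_k(1+f_k)\sum_{s\ni k}w\,(d_s\cdot\psi)^2.$$

Equation (12) gives $|\psi|^2\lesssim\dot{\mathcal S}$. Expressing $\psi_k$ through $d_s\cdot\psi$ and its five partners, and averaging over $s\ni k$, gives

$$\psi_k^2\lesssim\sum_{s\ni k}w\,(d_s\cdot\psi)^2+|\psi|^2/M.$$

Hence $\sum_k(1+f_k)\psi_k^2\lesssim\dot{\mathcal S}$.

Put $Y=\sum_kg_k^2/(1+f_k)$. Both $g\cdot(\lambda-\lambda^\infty)$ and

$$\mathcal S^\infty-\mathcal S=\sum_k\int_{f_k^\infty}^{f_k}\Big(\ln\frac u{1+u}-\lambda_k^\infty\Big)du$$

are comparable to $Y$ term by term. Indeed, each term is of order $g_k^2$ for bounded $f_k$ and of order $f_k$ for large $f_k$. Since $g\perp\mathcal I$,

$$Y\lesssim g\cdot(\lambda-\lambda^\infty)=g\cdot\psi\lesssim(Y\dot{\mathcal S})^{1/2}.$$

Thus $\mathcal S^\infty-\mathcal S\lesssim\dot{\mathcal S}$, and $\|g\|_1\lesssim(Y/M)^{1/2}\lesssim e^{-ct}$. Finally, Eq. (13) gives

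$$\dot g_k=-\gamma_k^\infty g_k+O\big(e^{-ct}(1+\|g\|_\infty)\big),\qquad\gamma_k^\infty=2\Gamma_k^{in,\infty}/f_k^\infty\ge c.$$

Gronwall's lemma proves Eq. (11).

The second step concerns $K$. As in the Hamilton–Jacobi treatment of master equations [10], introduce

$$h(u,\theta)=\sum_sr_s(u)(e^{\theta\cdot d_s}-1).$$

At $(u,\theta)=(f,\lambda(f))$, exchanging $s$ and $\bar s$ gives $h=0$, $h_\theta=-Q$ and $h_{\theta\theta}=D$. These identities hold for every $f$. Differentiating them with $\partial\lambda/\partial f=\Sigma^{-1}$ yields

$$h_u=\dot\lambda,\qquad h_{\theta u}=-A-D\Sigma^{-1},\qquad\Sigma h_{uu}\Sigma=A\Sigma+\Sigma A^T+D-\dot\Sigma.\tag{14}$$

Combining these with the equation for $C^{-1}$ implied by Eq. (6), we find

$$\dot K=h_{uu}+h_{\theta u}^TK+Kh_{\theta u}+KDK.\tag{15}$$

At equilibrium $A_\infty=-\frac12D_\infty\Sigma_\infty^{-1}$. By Eq. (12), $e^{tA_\infty}=\Pi+O(e^{-ct})$, where $\Pi$ is a bounded projection onto $\Sigma_\infty\mathcal I$. Since $A-A_\infty=O(e^{-ct})$, the propagator $U(t,\tau)$ of $A$ is uniformly bounded in Euclidean norm. The off-diagonal entries of $A$ are $O(1/M)$, so a solution of $\dot u=Au$ obeys $\dot u_k=-\gamma_ku_k+O(|u|/\sqrt M)$. Hence $U$ is also bounded in the sup norm, and the same argument applies to $U^T$.

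By Eq. (14), the matrix $G=C-\Sigma$ equals

$$G_t=\int_0^tU(t,\tau)\,(\Sigma h_{uu}\Sigma)_\tau\,U(t,\tau)^T\,d\tau.\tag{16}$$

The matrix $h_{uu}=\sum_s\nabla^2r_s\,(e^{\lambda\cdot d_s}-1)$ has zero diagonal and entries $O(e^{-c\tau}/M)$. Thus $|G_{kl}|\lesssim1/M$ and $C$ is bounded. Moreover $\dot G=A_\infty G+GA_\infty^T+O(e^{-ct})$, so $G$ converges exponentially to a limit with $G_\infty=\Pi G_\infty\Pi^T$.

For a lower bound on $C$, put $\phi_\tau=U(t,\tau)^T\phi$. Then

$$\phi\cdot C_t\phi=\phi_0\cdot\Sigma_0\phi_0+\int_0^t\phi_\tau\cdot D_\tau\phi_\tau\,d\tau.\tag{17}$$

Cauchy–Schwarz applied to $A^T\phi=\sum_s(d_s\cdot\phi)\nabla r_s$ gives $|\dot\phi_\tau|^2\lesssim\phi_\tau\cdot D_\tau\phi_\tau$. Hence $C_t\ge c/(1+t)$, and exponential convergence improves this to $C_t\ge c$. The identity $K=\Sigma^{-1}(G-GC^{-1}G)\Sigma^{-1}$ now gives $|K_{kl}|\lesssim1/M$. Also, $K$ converges exponentially to $K_\infty=\Sigma_\infty^{-1}G_\infty C_\infty^{-1}$, a symmetric matrix with range in $\mathcal I$.

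On a time interval $t\le t_L\lesssim\ell$, the remaining two steps use only the weaker bounds

$$\begin{gathered}f_k\asymp1,\qquad c\le C\lesssim1,\qquad|K_{kl}|\lesssim\ell^2/M,\\w(S)\lesssim1,\ \ \ell/M,\ \ \ell/M^2\quad\text{for }|S|=1,\ 2,\ \ge3.\end{gathered}\tag{18}$$

The third step bounds the fluctuations under $\nu_t$. Write $x_S=\prod_{k\in S}x_k$. For fixed $i,j$, even $q$, and coefficients with $|T_{l,S}|\le\chi_S$, we claim

$$\Big\|\sum_{l_1,\dots,l_i}\sum_{|S|=j}T_{l,S}\,x_{l_1}\cdots x_{l_i}x_S\Big\|_{L^q}\lesssim q^{O(1)}M^{i/2}\Big(\sum_S\chi_S^2\Big)^{1/2}.\tag{19}$$

The moments of $x_k$ are bounded in modulus by those of $z_k$, a large fixed multiple of a centered exponential variable. Expanding the $q$th power therefore lets us replace the polynomial by $(\sum_lz_l)^i\sum_S\chi_Sz_S$, with independent $z_k$. We separate the factors by Hölder's inequality. We then use Rio's inequality [11], which states that martingale differences obey

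$$\Big\|\sum_kX_k\Big\|_{L^q}^2\le(q-1)\sum_k\|X_k\|_{L^q}^2.$$

Applying it repeatedly, with the sets $S$ grouped by their largest element, proves Eq. (19).

Write $X=\tilde O(Y)$ if $|X|\le\ell^{O(1)}Y$ outside a set of $\nu_t$-probability $e^{-4R}$. Markov's inequality, with $q$ the first even integer above $4R$, turns Eq. (19) into such a bound. In particular $x_k=\tilde O(1)$, and $y=Kx$ has entries $\tilde O(M^{-1/2})$. For $\xi=\Sigma^{-1/2}x$, Rio's inequality also gives $|\xi|^2=M+\tilde O(\sqrt M)$. We use $O(M)$ bounds of this kind, so all of them hold outside an exceptional set of probability $e^{-3R}$.

Because $J$ is exponentiated, it requires a tail bound with exponent strictly greater than one:

$$\nu_t(J>R-1)\le e^{-(1+c)R}.\tag{20}$$

We have $J=\frac12\xi\cdot B\xi$ with $B=1-\Sigma^{1/2}C^{-1}\Sigma^{1/2}\le1-c$. Choose $\zeta\in(1,2)$ with $1-\zeta^2B\ge c$, and factor $1-\zeta^2B=\Lambda^T\Lambda$ with $\Lambda$ lower triangular. The numbers $\Lambda_{jj}\Lambda_{jl}$, $l\le j$, form the last row of the Schur complement that eliminates the indices above $j$. By Eq. (18) they equal $\delta_{jl}+O(\ell^4/M)$. With $v_j=-\zeta^{-1}\sum_{l<j}\Lambda_{jj}\Lambda_{jl}\xi_l$,

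$$\zeta J=\sum_j\frac{1-\Lambda_{jj}^2}{2\zeta}\,\xi_j^2+\sum_j\Big(\xi_jv_j-\frac{\zeta v_j^2}{2\Lambda_{jj}^2}\Big).\tag{21}$$

Outside the exceptional set, the first sum is $O(\ell^4)$ and each $v_j$ is $\tilde O(M^{-1/2})$.

For small $v$ we have $\ln\langle e^{v\xi_j}\rangle=v^2/2+O(|v|^3)$. This is at most $\zeta v^2/(2\Lambda_{jj}^2)$ when $|v|$ is below a constant $v_0$. Keep in the second sum of Eq. (21) only the terms with $|v_j|\le v_0$. Since $v_j$ depends only on earlier variables, integrating out $\xi_M,\xi_{M-1},\dots$ in turn shows that the exponential of this sum has mean at most one. Therefore

$$\nu_t(J>R-1)\le e^{-\zeta(R-1)+O(\ell^4)}+e^{-3R},$$

which proves Eq. (20).

In the fourth step we insert into Eq. (2) the function

$$F_t=\nu_t\,e^{\min(J,R)+\Phi_t},\qquad\Phi_t=\frac12\int_0^t{\rm Tr}(DK)\,d\tau=O(\ell^3).$$

Call $n$ *regular* if it is not exceptional and $J(n)\le R-1$. From such a state one collision changes $J$ by $o(1)$, so the cap is inactive and

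$$\frac{\partial_tF}F=\dot\lambda\cdot x-\dot f\cdot y+\tfrac12x\cdot\dot Kx+\dot\Phi,\tag{22}$$

$$\frac{\mathcal LF}F=\sum_sr_s(n)\Big\{e^{\lambda\cdot d_s}\big[1+d_s\cdot y+\tfrac12(d_s\cdot y)^2+\tfrac12d_s\cdot Kd_s\big]-1\Big\}+\tilde O(M^{-1/2}).\tag{23}$$

The remainder comes from expanding the exponential. It is $\tilde O(M^{-3/2})$ per unit rate, and the total rate is $\tilde O(M)$.

Now expand $r_s(n)=\sum_{S\subset s}\partial_Sr_s(f)\,x_S$, which is exact. By Eqs. (18) and (19), and since $\sum_Sw(S)\lesssim M$, the terms with $i$ factors $d_s\cdot y$ and with $|S|=j\ge1$ add up to

$$\tilde O\big(M^{1-[i+\min(j,3)]/2}\big).$$

All terms with $i+j\ge3$ are thus $\tilde O(M^{-1/2})$. The terms containing $d_s\cdot Kd_s$ give $\dot\Phi$ for $j=0$ and $\tilde O(M^{-1/2})$ otherwise. What remains is the second-order Taylor polynomial of $h(f+x,\lambda+y)$. By Eqs. (14) and (15), it equals the first three terms of Eq. (22). On regular states, therefore,

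$$|\partial_tF-\mathcal LF|\le\epsilon F,\qquad\epsilon=\ell^{O(1)}M^{-1/2}.$$

Let $\beta_t$ equal $|\partial_tF-\mathcal LF|$ on the other states and zero on regular ones. It is at most $e^{R+\Phi_t}\nu_t(n)$ times a polynomial in $M$ and $\sum_kn_k$. Equation (20) and Hölder's inequality, with an exponent close to one on the indicator, give $\sum_n\beta_t(n)\le e^{-cR}$.

The evolution $e^{t\mathcal L}$ preserves positivity and total mass in each sector of fixed atom number, and each such sector is finite. Since $F_0=P_0$, Duhamel's formula gives

$$e^{-\epsilon t}F_t-E_t\le P_t\le e^{\epsilon t}(F_t+E_t),\qquad E_t=\int_0^te^{(t-\tau)\mathcal L}\beta_\tau\,d\tau.\tag{24}$$

The mass of $E_t$ is smaller than any power of $1/M$. Summing over $n$ shows that $F_t$ has mass $1+O(\epsilon\ell)$. This proves Eq. (8) for $t\le t_L$.

For later times, take $t_L$ to be a large multiple of $\ln M$. Both $\lambda^\infty$ and the range of $K_\infty$ lie in $\mathcal I$. Hence $\tilde P_\infty$ depends only on the conserved quantities and is exactly stationary. Equation (19) and $|K_{kl}|\lesssim1/M$ give $\langle J^2\rangle\lesssim1$ under $\nu_t$, so $Z_t\ge c$. States with more than $M^2$ atoms then have total weight $O(e^{R-M})$. On the remaining states, $\ln\nu_t$ and $J$ differ from their limits by $M^{O(1)}e^{-ct}$. Thus $\sum_n|\tilde P_t-\tilde P_\infty|\le M^{-a-1}$ for $t\ge t_L$. At time $t_L$, the law $P$ lies between $[1\pm O(\epsilon\ell)]\tilde P_\infty$, up to terms of mass $O(M^{-a-1})$. The evolution preserves these inequalities, and the proof of Eq. (8) is complete.

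To obtain Eq. (10), consider first a product law $\nu$ conditioned on $N$. Under it, $\phi\cdot x/\sqrt M$ is asymptotically Gaussian, and $\phi\cdot x$ has the Lebowitz–Percus–Verlet variance [12]

$$\phi\cdot\Sigma\phi-\frac{(\phi\cdot\Sigma\mathbf1)^2}{\mathbf1\cdot\Sigma\mathbf1}+o(M).\tag{25}$$

Indeed, tilting $\nu$ by $e^{\theta\phi\cdot x/\sqrt M}$ gives another law of the form (5), with mean number shifted by $\theta\,\phi\cdot\Sigma\mathbf1/\sqrt M+O(1)$. The local central limit theorem for the total number then yields the conditional Laplace transform.

Along the jump process (2),

$$\phi\cdot x(t)=\phi_0\cdot x(0)+\mathcal M+\int_0^t\phi_\tau\cdot[Q(n)-Q(f)-Ax]\,d\tau.$$

Here $\mathcal M$ is a martingale with variance $\int_0^t\sum_s\langle r_s(n)\rangle(d_s\cdot\phi_\tau)^2d\tau$. Let $t\le t_L$. By Eq. (8) and $\tilde P_\tau\le e^{2R}\nu_\tau$, exceptional sets are negligible in the CN ensemble, where all these quantities are polynomially bounded. By Eq. (19), the last integrand is $\tilde O(1)$, and the variance of $\mathcal M$ equals the integral in Eq. (17) up to $o(M)$. Since $A^T\mathbf1=D\mathbf1=0$, we have $C_t\mathbf1=U(t,0)\Sigma_0\mathbf1$. Equations (17) and (25) then give Eq. (10). Later times follow from the comparison with $\tilde P_\infty$.

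The argument also covers channels that conserve $\sum_k\omega_kn_k$ exactly. Label the modes by integers and choose the time unit so that $w=1/(M^2\ln M)$. Given $p_1,p_2,p_3$, the differences $u=q_1-q_2$ and $v=q_2-q_3$ have a fixed value of $u^2+uv+v^2$. Given $p_1,p_2,q_1$, we have

$$(p_3-q_2)(p_3-q_3)=(q_1-p_1)(q_1-p_2)\ne0.$$

In both cases the divisor bound leaves $M^{o(1)}$ solutions. Redefine $\ell$ as the larger of this bound and $\ln M$. Given only $p_1$ and the transfers $u_i=p_i-q_i$, energy conservation is linear in $p_2,p_3$ and has $O(M\gcd(u_2,u_3)/\max(|u_2|,|u_3|))$ solutions. The sum over $u_2,u_3$ is $O(M^2\ln M)$.

The bounds on $w(S)$ in Eq. (18) follow. Suppose $f$ stays bounded uniformly in $L$ on a fixed time interval, as it does on a short one. Then $f_k\ge c$ there, and $A$ has bounded row and column sums. Equations (16) and (17) supply the rest of Eq. (18). So Eqs. (8) and (10) hold on that interval, and the trace-norm error is $M^{-1/2+o(1)}$.

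We now apply the result to evaporative cooling, returning to the rates (1). Let $f(0)$ be even in $k$, and define

$$V_N=\sum_k\sigma_k,\quad V_P=\sum_kk^2\sigma_k,\quad V_E=\sum_ke_k^2\sigma_k,\quad e_k=\varepsilon_k-\frac{\sum_l\varepsilon_l\sigma_l}{V_N}.$$

Put $\vartheta_P=V_P(0)/V_P(\infty)$ and $\vartheta_E=V_E(0)/V_E(\infty)$. The symmetric matrix $C_\infty^N-\Sigma_\infty$ has range in $\Sigma_\infty\mathcal I$. It is therefore fixed by the covariances of the conserved quantities, which keep their initial values. In the final state,

$$C^N_{kl}=\sigma_k\delta_{kl}+\sigma_k\sigma_l\Big[-\frac1{V_N}+(\vartheta_P-1)\frac{kl}{V_P}+(\vartheta_E-1)\frac{e_ke_l}{V_E}\Big].\tag{26}$$

Through Eq. (10), this gives the correlations between the populations of any two momentum bins. Projection alone keeps only the first term in the bracket.

By Eq. (25), the total momentum and energy are asymptotically Gaussian in both descriptions. Their true variances differ from the projected ones by the factors $\vartheta_P$ and $\vartheta_E$. Unless both factors tend to one, the state of [3] stays at a nonzero trace distance from the true state as $L\to\infty$.

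Take a thermal gas at temperature $T_i$ and remove all but a small fraction of the atoms with $|k|>k_c$. The two factors depend continuously on the parameters. We evaluate them after $L\to\infty$, in the limit of small $\Delta$, large cutoff and small surviving fraction. A thermal distribution obeys $k\sigma_k=-mT\,\partial_kf_k$, and integration by parts gives

$$\vartheta_P=\frac{T_i}{T_f}\Big(1-\frac{k_cf_{k_c}}{\pi\varrho}\Big).\tag{27}$$

Here $\varrho$ is the remaining density, $f_{k_c}$ is the initial occupation just below the cut, and $T_f$ is the final temperature.

In a strongly degenerate gas, $\varrho\to\infty$ at fixed $T_i$ and $k_c$, we get $\vartheta_P\to T_i/T_f>1$. The low modes have $f_k\simeq2mT_f/(k^2+\kappa^2)$ with $\kappa=mT_f/\varrho$, and $V_P\simeq\kappa^2V_N$. For distinct $k,l$ of order $\kappa$, the energy term of Eq. (26) is smaller than the others by a factor of order $\kappa/\sqrt{mT_f}$. Hence

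$$C_{kl}^N\simeq\frac{\sigma_k\sigma_l}{V_N}\Big[\Big(\frac{T_i}{T_f}-1\Big)\frac{kl}{\kappa^2}-1\Big].\tag{28}$$

Atoms moving in the same direction are positively correlated once $kl>\kappa^2T_f/(T_i-T_f)$. Projection alone predicts a negative correlation for every pair of modes.

A discrepancy remains in a dilute gas. A deep cut leaves a flat distribution, whose single-atom energy variance is $4/5$ of the squared mean energy. For the final Maxwellian this ratio is $2$. Thus $\vartheta_E=2/5$, and projection overestimates the energy variance by a factor $5/2$.

To conclude, independent Langevin trajectories reproduce the full state of the colliding gas once they carry the weight (7), which requires only one linear $M\times M$ matrix equation. The result concerns the master equation (2), whose derivation from the Schrödinger equation is not addressed here. It assumes a momentum cutoff and strictly positive initial occupations, and its constants depend on these and on $\Delta$. For exact resonances, uniformity in time remains open.
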